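\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{question}{Question}[section]
\newtheorem{definition}[question]{Definition}
\newtheorem{theorem}[question]{Theorem}
\newtheorem{corollary}[question]{Corollary}
\newtheorem{lemma}[question]{Lemma}
\newtheorem{example}[question]{Example}
\def\bb{\mathfrak{b}}
\def\cc{\mathfrak{c}}
\def\dd{\mathfrak{d}}
\def\hh{\mathfrak{h}}
\def\pp{\mathfrak{p}}
\def\nonM{\mathrm{non}(\mathcal{M})}
\newcommand{\claim}[1]{\par\vspace{.1in}\noindent\textbf{Claim #1:}}

\title{Covering countably compact spaces by few discrete sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip.525cm

\begin{abstract}
By a theorem of Gruenhage, a compact space without isolated points is never the union of fewer than $\cc$ discrete sets. We prove that the same statement for regular countably compact spaces is equivalent to the Continuum Hypothesis. The main step is a ZFC example of a dense countably compact subspace of $\beta\omega\setminus\omega$ which is the union of $\bb$ discrete sets. We also construct, in ZFC, countably compact spaces of arbitrarily large dispersion character which are covered by $\cc^+$ discrete sets. We end by answering three questions of Spadaro on Baire $\sigma$-spaces.
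\end{abstract}

\maketitle

\section{Introduction}

All spaces are Hausdorff, and a non-empty space is \emph{crowded} if none of its points is isolated. We write $dis(X)$ for the least size of a cover of $X$ by discrete subspaces, and $\Delta(X)$ for the least size of a non-empty open subset of $X$. Our references for topology, set theory and the cardinals $\pp\leq\hh\leq\bb\leq\dd$ and $\nonM$ are \cite{En}, \cite{Ku} and \cite{Bl}. As usual, $\omega^*=\beta\omega\setminus\omega$.

The classical Cantor scheme argument shows that a crowded regular countably compact space has at least $\cc$ points. Juh\'asz and van Mill \cite{JM} asked whether, for compact spaces, one may count discrete sets instead of points. Gruenhage \cite{G} proved that one may: $dis(X)\geq\cc$ for every crowded compact $X$. Juh\'asz and Szentmikl\'ossy \cite{JS} strengthened the \v Cech--Posp\'i\v sil theorem in the same way, and raised the problem of comparing $dis(X)$ with $\Delta(X)$ for compact $X$. Spadaro \cite{S1} investigated which other Baire spaces satisfy $dis(X)\geq\Delta(X)$. He showed that the metric ones do, and found counterexamples among $\sigma$-spaces and ordered spaces.

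This work left out the class of spaces to which the classical argument applies. The following question is stated in \cite{S2}.

\begin{question}\label{q}
Does every crowded countably compact space $X$ satisfy $dis(X)\geq\cc$?
\end{question}

Discrete subsets of a crowded space are nowhere dense, so for regular $X$ the Baire category theorem gives $dis(X)\geq\omega_1$. Further positive evidence comes from \cite{JM}: a continuous map of a countably compact $X$ onto the Cantor set has at most $dis(X)$ countable fibers. As far as we know, not even a consistent counterexample has been available. We show that there is one in \emph{every} model in which the Baire category theorem leaves room for it.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item The Continuum Hypothesis.
\item $dis(X)\geq\cc$ for every crowded regular countably compact $X$.
\end{enumerate}
If CH fails, there is a zero-dimensional countably compact space $X$ with $dis(X)<\Delta(X)=|X|=\cc$.
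\end{theorem}

Most of the work goes into a ZFC example: a dense countably compact subspace of $\omega^*$ covered by $\bb$ discrete sets. Section 2 provides the ultrafilters for it and Section 3 builds the space. This takes care of the case $\bb<\cc$. In Section 4 we obtain from $\bb=\cc$ a crowded sequentially compact space covered by $\omega_1$ discrete sets. We also show there that no function of $dis(X)$ bounds $\Delta(X)$ for countably compact $X$. The last section contains lower bounds. They explain the shape of our examples and answer Questions 3.3, 3.6 and 3.7 of \cite{S1}. The problem of Juh\'asz and Szentmikl\'ossy on compact spaces is not treated here.

\section{Separating countably many ultrafilters}

Finite sets are considered countable.

\begin{definition}
A family $(p_\xi:\xi\in E)$ of free ultrafilters on a set $N$ is \emph{countably separated} if for every countable $\Gamma\subset E$ there is $S\subset N$ such that $\Gamma=\{\xi\in E: S\in p_\xi\}$.
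\end{definition}

A countably separated family on $\omega$ is discrete, and hence nowhere dense, in $\omega^*$. Still, an increasing union of $\bb$ such families can be dense.

\begin{theorem}\label{ultra}
There are free ultrafilters $(p_\xi:\xi<\cc)$ on $\omega$ and a function $\ell:\cc\to\bb$ such that:
\begin{enumerate}
\item[(a)] every infinite subset of $\omega$ belongs to $p_\xi$ for $\cc$ many $\xi$;
\item[(b)] $(p_\xi:\ell(\xi)\leq\theta)$ is countably separated for every $\theta<\bb$.
\end{enumerate}
\end{theorem}

Every infinite set carries an almost disjoint family of size $\cc$. So for (a) it is enough that every infinite set belong to some $p_\xi$. The proof splits into two cases. Recall that $\bb$ is regular and uncountable.

\begin{proof}[Proof of Theorem \ref{ultra} when $\bb=\dd$]
Given partitions $\Pi,\Pi'$ of $\omega$ into finite intervals, say that $\Pi$ \emph{dominates} $\Pi'$ if all but finitely many intervals of $\Pi$ include an interval of $\Pi'$. This relation is transitive, there is a dominating family of $\dd$ partitions, and fewer than $\bb$ partitions are always dominated by a single one \cite[Theorem 2.10]{Bl}.

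We use the standard independent family of size $\cc$. Let $J_n=\{n\}\times\mathcal P(\{0,1\}^n)$, and identify $\bigcup_n J_n$ with $\omega$ so that the $J_n$ are consecutive intervals. For $r\in\{0,1\}^\omega$ let $Y_r=\{(n,a): r\upharpoonright n\in a\}$. A \emph{cell} is a set of the form $\bigcap_{r\in F}Y_r\setminus\bigcup_{r\in G}Y_r$, with $F$ and $G$ finite and disjoint. Every cell meets all but finitely many $J_n$. Reindex the sets $Y_r$ as $Y_\Gamma$, where $\Gamma$ ranges over the countable subsets of $\cc$.

For a partition $\Pi=(I_k:k<\omega)$ and $Y\subset\omega$, put $Y[\Pi]=\bigcup_{k\in Y}I_k$. Let $\Pi^*$ be the coarser partition $(J_n[\Pi]:n<\omega)$. Since $\bb=\dd$, we can choose a dominating family $(\Pi_\alpha:\alpha<\bb)$ such that $\Pi_\alpha$ dominates $\Pi_\gamma^*$ whenever $\gamma<\alpha$. Then the following holds.

\begin{enumerate}
\item[($*$)] If $\gamma<\alpha$, $Y$ is a cell and $W$ includes infinitely many intervals of $\Pi_\alpha$, then $W\cap Y[\Pi_\gamma]$ includes infinitely many intervals of $\Pi_\gamma$.
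\end{enumerate}

List the infinite subsets of $\omega$ as $(T_\xi:\xi<\cc)$. Choose $\ell(\xi)$ so that $\Pi_{\ell(\xi)}$ dominates a partition each of whose intervals meets $T_\xi$. Consider the family consisting of $T_\xi$ and of the sets
$$Y_\Gamma[\Pi_\alpha]\ \ (\alpha\geq\ell(\xi),\ \xi\in\Gamma),\qquad \omega\setminus Y_\Gamma[\Pi_\alpha]\ \ (\alpha\geq\ell(\xi),\ \xi\notin\Gamma).$$
Given finitely many of the displayed sets, group them according to $\alpha$ and apply $(*)$ to the groups in decreasing order. We find that their intersection includes infinitely many intervals of some $\Pi_\alpha$ with $\alpha\geq\ell(\xi)$, so it has infinite intersection with $T_\xi$. Hence the family extends to a free ultrafilter $p_\xi$.

Now (a) is clear. If $\ell(\xi)\leq\theta$, then $Y_\Gamma[\Pi_\theta]\in p_\xi$ if and only if $\xi\in\Gamma$, and this gives (b).
\end{proof}

In the other case each $p_\xi$ will avoid an ideal of sets of density zero. We separate countably many ultrafilters from the rest by choosing members of them whose densities are summable.

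\begin{proof}[Proof of Theorem \ref{ultra} when $\bb<\dd$]
Fix an unbounded $\leq^*$-increasing sequence $(u_\alpha:\alpha<\bb)$ of strictly increasing functions. As $\bb<\dd$, there is an increasing $f\in\omega^\omega$ such that each of the sets
$$L_\alpha=\{0\}\cup\{n:u_\alpha(n)<f(n)\}$$
is infinite. This is the usual way of getting a tower from $\bb<\dd$: we have $L_\alpha\subset^*L_\gamma$ for $\gamma<\alpha$.

Let $(I^\alpha_k:k<\omega)$ be the partition of $\omega$ into the intervals whose left endpoints are the elements of $L_\alpha$. We call these the \emph{$\alpha$-intervals}. Notice that $\min I_k^\alpha\geq k$. A set is \emph{$\alpha$-thin} if it meets every $\alpha$-interval in at most one point. If $\gamma\leq\alpha$, then all but finitely many $\alpha$-intervals are unions of $\gamma$-intervals. So there is an integer above which every $\alpha$-thin set is $\gamma$-thin.

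\claim{1} Let $R\subset\omega$ be infinite. For all sufficiently large $\alpha<\bb$ there are infinitely many $k$ with $|R\cap I_k^\alpha|\geq(k+1)^2$.

\begin{proof}[Proof of Claim 1]
Let $s_\alpha(x)$ be the least element of $L_\alpha$ greater than $x$. The sequence $(s_\alpha:\alpha<\bb)$ is $\leq^*$-increasing. It is unbounded, since $u_\alpha(x)<f(s_\alpha(x))$ for all $x$. Let $g(x)$ be the least $y$ such that $|R\cap[x,y)|\geq(x+1)^2$. The function $g$ is non-decreasing.

Suppose the conclusion fails for $\alpha$. If $k$ is large and $I^\alpha_k=[a,b)$, then $|R\cap[a,b)|<(a+1)^2$, so $s_\alpha(x)=b<g(a)\leq g(x)$ for $x\in I_k^\alpha$. Thus $s_\alpha\leq^*g$, and this happens only for boundedly many $\alpha$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

By the base matrix theorem of Balcar, Pelant and Simon \cite{BPS}, there are almost disjoint families $\mathcal A_j\subset[\omega]^\omega$, $j<\hh$, such that every infinite subset of $\omega$ includes a member of $\bigcup_j\mathcal A_j$. List this union without repetitions as $(A_\xi:\xi<\cc)$, and choose $j(\xi)$ with $A_\xi\in\mathcal A_{j(\xi)}$. Since $\hh\leq\bb$, there are pairwise disjoint stationary sets $H_j\subset\{\beta<\bb:cf(\beta)=\omega\}$, $j<\hh$. For every $\beta<\bb$ of countable cofinality fix an increasing sequence $(\beta[m]:m<\omega)$ cofinal in $\beta$.

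Fix $\xi$. For every $\gamma<\bb$ choose an infinite $\gamma$-thin set $R_\gamma\subset A_\xi$ and an ordinal $t(\gamma)<\bb$ from which on Claim 1 applies to $R_\gamma$. Pick $\beta(\xi)\in H_{j(\xi)}$ closed under $t$. The purpose of the stationary sets is to ensure that
\begin{equation}\label{ad}
\text{if $\xi\neq\eta$ and $\beta(\xi)=\beta(\eta)$, then $A_\xi\cap A_\eta$ is finite.}
\end{equation}

A \emph{type} is a pair $\tau=(\beta,\alpha)\in\bb\times\bb$ with $cf(\beta)=\omega$. Call a set $F$ \emph{$(\tau,k)$-admissible} if $F\subset I_k^\beta$ and $F$ is $\beta[m]$-thin for every $m$ such that $u_\alpha(m)\leq k$. For $S\subset\omega$ set
$$\|S\|^\tau_k=\frac{\max\{|F|:F\subset S\text{ is $(\tau,k)$-admissible}\}}{(k+1)^2}.$$
Subsets of admissible sets are admissible, so $\|\cdot\|_k^\tau$ is monotone and countably subadditive. Say that $S$ is \emph{$\tau$-null} if $\lim_k\|S\|_k^\tau=0$. The $\tau$-null sets include the finite sets and are closed under subsets and finite unions.

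\claim{2} For every $\xi$ there are a type $\tau(\xi)=(\beta(\xi),\alpha(\xi))$, an infinite $K_\xi\subset\omega$ and, for each $k\in K_\xi$, a $(\tau(\xi),k)$-admissible set $F_k^\xi\subset A_\xi$ of size $(k+1)^2$.

\begin{proof}[Proof of Claim 2]
Write $\beta=\beta(\xi)$. A cofinite subset of $R_{\beta[n]}$ is $\beta[m]$-thin for all $m\leq n$, and $t(\beta[n])<\beta$. So we can find $k_0<k_1<\dots$ and sets $F^\xi_{k_n}\subset A_\xi\cap I^\beta_{k_n}$ of size $(k_n+1)^2$ which are $\beta[m]$-thin for all $m\leq n$. By unboundedness there is $\alpha=\alpha(\xi)$ such that $K_\xi=\{k_n:k_n\leq u_\alpha(n)\}$ is infinite. If $k_n\in K_\xi$ and $u_\alpha(m)\leq k_n$, then $m\leq n$. Hence $F^\xi_{k_n}$ is admissible.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Let $k_\xi:\omega\to K_\xi$ be the increasing enumeration, and for $\theta<\bb$ put
$$B_\xi^\theta=\bigcup\{F^\xi_{k_\xi(l)}:l\in L_\theta\}.$$
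These sets are $\subset^*$-decreasing in $\theta$ and none of them is $\tau(\xi)$-null. So there is an ultrafilter $p_\xi$ which contains all of them and contains no $\tau(\xi)$-null set. It is free and contains $A_\xi$, so (a) holds. Let $\ell(\xi)=\max\{\beta(\xi),\alpha(\xi)\}$.

\claim{3} If $\tau=(\beta,\alpha)$ is a type with $\beta\leq\theta$ and $\beta\neq\beta(\xi)$, then $B_\xi^\theta$ is $\tau$-null.

\begin{proof}[Proof of Claim 3]
Suppose first that $\beta<\beta(\xi)$, and take $m$ with $\beta(\xi)[m]\geq\beta$. For all large $k\in K_\xi$ the set $F_k^\xi$ is $\beta(\xi)[m]$-thin, and hence $\beta$-thin, and $I_k^{\beta(\xi)}$ is a union of $\beta$-intervals. So all but finitely many $\beta$-intervals contain at most one point of $B_\xi^\theta$, and we are done.

Suppose now that $\beta>\beta(\xi)$, and take $m$ with $\beta[m]\geq\beta(\xi)$. If $k$ is large, every $(\tau,k)$-admissible set is $\beta[m]$-thin, and hence $\beta(\xi)$-thin. So it meets each $F^\xi_{k_\xi(l)}$ in at most one point. If $F^\xi_{k_\xi(l)}$ meets $I_k^\beta$ at all, then $l\leq k_\xi(l)\leq\max I_k^\beta$. Exactly $k+1$ elements of $L_\beta$ are $\leq\max I^\beta_k$. Therefore, for large $k$,
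$$\|B_\xi^\theta\|_k^\tau\leq\frac{k+1+|L_\theta\setminus L_\beta|}{(k+1)^2},$$
and $L_\theta\setminus L_\beta$ is finite.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

To prove (b), fix $\theta<\bb$ and a countable set $\Gamma=\{\xi_0,\xi_1,\dots\}$ with $\ell(\xi_n)\leq\theta$ for every $n$. Cut each $F_k^{\xi_n}$ into $2^{n+1}$ parts whose sizes differ by at most one. This cuts $B_{\xi_n}^\theta$ into $2^{n+1}$ sets, one of which belongs to $p_{\xi_n}$. After deleting finitely many points from it, we get $V_n\in p_{\xi_n}$ such that $V_n\subset B^\theta_{\xi_n}$ and
\begin{equation}\label{mass}
|V_n\cap I_k^{\beta(\xi_n)}|\leq2^{-n}(k+1)^2\quad\text{for all }k.
\end{equation}

Let $\tau=(\beta,\alpha)$ be a type with $\beta,\alpha\leq\theta$. For each $n$ there is an integer $h_\tau(n)$ such that
$$\|V_n\setminus h_\tau(n)\|_k^\tau\leq2^{-n}\quad\text{for all }k.$$
This follows from (\ref{mass}) if $\beta=\beta(\xi_n)$, and from Claim 3 otherwise. There are fewer than $\bb$ such types, so there is $h$ with $h_\tau\leq^*h$ for all of them. Put
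$$S=\bigcup_n\,(V_n\setminus h(n)).$$
Clearly $S\in p_{\xi_n}$ for every $n$.

Now let $\ell(\eta)\leq\theta$ and $\eta\notin\Gamma$, and write $\tau=\tau(\eta)$. Every set $V_n\cap A_\eta$ is $\tau$-null, by (\ref{ad}) if $\beta(\eta)=\beta(\xi_n)$ and by Claim 3 otherwise. So for all large $N$ we have
$$\limsup_k\|S\cap A_\eta\|_k^\tau\leq\sum_{n\geq N}2^{-n}.$$
Thus $S\cap A_\eta$ is $\tau$-null. Since $A_\eta\in p_\eta$, we conclude that $S\notin p_\eta$.
\end{proof}

\section{A countably compact space with a small cover}

A familiar way to obtain countable compactness is to assign to each sequence a limit along an ultrafilter. Like Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah in their construction of a countably compact group without non-trivial convergent sequences \cite{HMRS}, we use a different ultrafilter for each sequence and exploit the possibility of choosing disjoint members from countably many of them. Our problem is to keep unwanted limits out of a neighbourhood. To this end we represent the points as branches of a binary tree and control the levels at which they split.

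Let $\Sigma$ be the set of eventually zero functions from $\omega_1$ to $\{0,1\}$, for now without a topology. Notice that $|\Sigma|=\cc$. For distinct $x,y\in\Sigma$, let $d(x,y)$ be the first ordinal at which they differ. A \emph{comb} is a set $\{a_n:n<\omega\}\subset\Sigma$ for which there are ordinals $\gamma_0<\gamma_1<\dots$ such that $d(a_n,a_m)=\gamma_n$ whenever $n<m$. A \emph{tip} of this comb is a point $x\in\Sigma$ such that $d(x,a_n)=\gamma_n$ for every $n$.

\begin{lemma}\label{comb}
\begin{enumerate}
\item Every infinite subset of $\Sigma$ includes a comb, and every comb has $\cc$ tips.
\item If $x_0,\dots,x_n\in\Sigma$ are distinct, $n\geq 1$, and the ordinals $d(x_i,x_{i+1})$ are pairwise distinct, then $d(x_0,x_n)$ is the least of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T_0$ be infinite. Given $T_n$, let $\gamma_n$ be the first coordinate at which two of its members differ. That coordinate divides $T_n$ into two non-empty parts. Let $T_{n+1}$ be an infinite part and pick $a_n$ in the other. The $a_n$ form a comb. For any comb, every element of $\Sigma$ extending $\bigcup_n a_n\upharpoonright\gamma_n$ is a tip.

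(2) Let $\gamma$ be the least of these ordinals. All the $x_i$ agree below $\gamma$, and $x_i(\gamma)$ changes exactly once as $i$ goes from $0$ to $n$.
\end{proof}

\begin{example}\label{exb}
(ZFC) A dense countably compact subspace $X$ of $\omega^*$ such that $dis(X)\leq\bb$ and $\Delta(X)=|X|=\cc$.
\end{example}

\begin{proof}
List all combs in order type $\cc$. By recursion, choose for the $\nu$-th comb a tip which has not been chosen before and does not belong to the $\mu$-th comb for any $\mu\leq\nu$. Let $P$ be the set of chosen tips, and for $x\in P$ let $A_x$ be the comb for which $x$ was chosen. Put $Z=\Sigma\setminus P$. The set $Z$ is infinite, since it includes the first comb.

Every member of $A_x$ either lies in $Z$ or was chosen before $x$. So we can define a rank $rk:\Sigma\to\omega_1$ by $rk(x)=0$ for $x\in Z$ and $rk(x)=\sup\{rk(a)+1:a\in A_x\}$ for $x\in P$. Let $D(x)$ be the smallest set which contains $x$ and includes $A_y$ whenever it contains a point $y\in P$. It is countable, and its members other than $x$ have smaller rank than $x$.

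For $x\in P$, the map $a\mapsto d(x,a)$ is a bijection from $A_x$ onto a set $G_x\subset\omega_1$ of order type $\omega$. Let $\delta_x=\sup G_x$. Fix injections $e_\delta:\delta\to\omega$, $\delta<\omega_1$, such that $e_\delta$ and $e_\lambda\upharpoonright\delta$ differ at only finitely many places whenever $\delta<\lambda$ (see the proof of \cite[II.5.9]{Ku}).

Take $(p_\xi:\xi<\cc)$ and $\ell$ from Theorem \ref{ultra}. By (a), we can choose pairwise distinct indices $\xi(x)$, $x\in P$, such that $e_{\delta_x}[G_x]\in p_{\xi(x)}$. Define free ultrafilters $q_x$ on $\omega_1$ and $v_x$ on $\Sigma$ by
\begin{align*}
q_x&=\{R\subset\omega_1:e_{\delta_x}[R\cap G_x]\in p_{\xi(x)}\},\\
v_x&=\{U\subset\Sigma:\{d(x,a):a\in U\cap A_x\}\in q_x\}.
\end{align*}
Notice that $A_x\in v_x$. For $\theta<\bb$ let
$$P_\theta=\{x\in P:\ell(\xi(x))\leq\theta\},\qquad\Sigma_\theta=\{x\in\Sigma:D(x)\cap P\subset P_\theta\}.$$
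The sets $\Sigma_\theta$ increase with $\theta$, and they cover $\Sigma$ because $cf(\bb)>\omega$. If $x\in\Sigma_\theta$, then $D(x)\subset\Sigma_\theta$.

\claim{1} For every countable $\Gamma\subset P_\theta$ there are pairwise disjoint sets $R_y\in q_y$, $y\in\Gamma$, whose union belongs to no $q_z$ with $z\in P_\theta\setminus\Gamma$.

\begin{proof}[Proof of Claim 1]
We first check that $(q_z:z\in P_\theta)$ is countably separated. Given $\Gamma$, use (b) to find $S\subset\omega$ with $\Gamma=\{z\in P_\theta:S\in p_{\xi(z)}\}$. Choose $\lambda<\omega_1$ with $\delta_y\leq\lambda$ for all $y\in\Gamma$, and let $Q(\Gamma)=e_\lambda^{-1}[S]$.

Let $z\in P_\theta$. If $\delta_z>\lambda$, then $z\notin\Gamma$ and $Q(\Gamma)\cap G_z$ is finite. If $\delta_z\leq\lambda$, then $e_{\delta_z}[Q(\Gamma)\cap G_z]$ differs from $S\cap e_{\delta_z}[G_z]$ by a finite set. In both cases $Q(\Gamma)\in q_z$ if and only if $z\in\Gamma$.

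Now list $\Gamma$ as $y_0,y_1,\dots$ without repetitions and put
$$R_{y_n}=\bigl(Q(\Gamma)\cap Q(\{y_n\})\bigr)\setminus\bigcup_{m<n}Q(\{y_m\}).$$
These sets are as required.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Call $U\subset\Sigma$ \emph{saturated} if
$$x\in U\iff U\in v_x\qquad\text{for every }x\in P.$$
The saturated sets form an algebra of subsets of $\Sigma$. By recursion on rank, for every $W\subset Z$ there is exactly one saturated set $\widehat W$ with $\widehat W\cap Z=W$.

\claim{2} For every $x\in\Sigma_\theta$ there is a saturated set $U$ such that $x\in U$ and $U\cap\Sigma_\theta\subset D(x)$.

\begin{proof}[Proof of Claim 2]
Apply Claim 1 to $\Gamma=D(x)\cap P$, and for $y\in\Gamma$ put
$$A_y'=\{a\in A_y:d(y,a)\in R_y\}\in v_y.$$
Let $C\subset D(x)$ be the smallest set which contains $x$ and includes $A'_y$ whenever it contains a point $y\in\Gamma$. Let $R=\bigcup\{R_y:y\in C\cap\Gamma\}$.

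Make $C$ into a graph by joining each $y\in C\cap\Gamma$ to every $a\in A_y'$, and label that edge with $d(y,a)$. The graph is connected and all labels lie in $R$. Different edges have different labels, because the sets $R_y$ are disjoint and $d(y,\cdot)$ is one-to-one on $A_y$. Applying Lemma \ref{comb}(2) to a path between two given points, we get
\begin{equation}\label{split}
d(a,b)\in R\quad\text{for all distinct }a,b\in C.
\end{equation}

We now show that
\begin{equation}\label{sat}
z\in C\iff C\in v_z\qquad\text{for every }z\in P_\theta.
\end{equation}
If $z\in C$, then $A_z'\subset C$, so $C\in v_z$. Conversely, suppose $C\in v_z$ and write the comb $A_z$ as $\{a_n:n<\omega\}$. The set $C\cap A_z$ is infinite. So whenever $a_n\in C$ there is $m>n$ with $a_m\in C$, and then $d(z,a_n)=d(a_n,a_m)\in R$ by (\ref{split}). It follows that $R\in q_z$, and hence $z\in\Gamma$ by Claim 1. But then $R$ meets $R_z$. As the sets $R_y$ are disjoint, this means that $z\in C$.

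Let $U=\widehat{C\cap Z}$. Since $A_z\subset\Sigma_\theta$ for every $z\in P\cap\Sigma_\theta$, induction on rank and (\ref{sat}) give $U\cap\Sigma_\theta=C$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Give $\Sigma$ the topology which has the saturated sets as a clopen base. It is Hausdorff. Indeed, two distinct points $x,y$ lie in a common $\Sigma_\theta$. If $rk(x)\leq rk(y)$, then $y\notin D(x)$, and Claim 2 separates them.

Every neighbourhood of a point $x\in P$ belongs to $v_x$, so $x$ is an accumulation point of $A_x$. By Lemma \ref{comb}(1), the space $\Sigma$ is countably compact. By Claim 2, each of the sets
$$\{x\in\Sigma_\theta:rk(x)=\rho\}\qquad(\theta<\bb,\ \rho<\omega_1)$$
is discrete. So $dis(\Sigma)\leq\bb$.

Finally, $x\mapsto\{W\subset Z:x\in\widehat W\}$ embeds $\Sigma$ in the \v Cech--Stone compactification of the discrete space $Z$ and fixes $Z$. Identify $\Sigma$ with its image, take a countably infinite $N\subset Z$, and let $X=\Sigma\cap N^*$, where $N^*=\overline N\setminus N$ is a copy of $\omega^*$. Then $X$ is closed in $\Sigma$, so it is countably compact, and $dis(X)\leq\bb$. Every infinite subset of $N$ accumulates to a point of $X$, so $X$ is dense in $N^*$. Since every non-empty open subset of $\omega^*$ includes $\cc$ disjoint non-empty open sets, we have $\Delta(X)=|X|=\cc$.
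\end{proof}

\section{Chains of retracts}

Example \ref{exb} does not answer Question \ref{q} when $\bb=\cc$. For that case we assemble a crowded space from scattered pieces.

A \emph{chain of retracts} is a sequence of zero-dimensional spaces $(Z_\alpha:\alpha<\omega_1)$ with the following structure. For $\beta\leq\alpha$, $Z_\beta$ is a subspace of $Z_\alpha$ and we are given a continuous retraction $r^\alpha_\beta:Z_\alpha\to Z_\beta$. Moreover $r^\beta_\gamma\circ r^\alpha_\beta=r^\alpha_\gamma$ whenever $\gamma\leq\beta\leq\alpha$.

\begin{lemma}\label{chain}
Given a chain of retracts, $X=\bigcup_{\alpha<\omega_1}Z_\alpha$ has a zero-dimensional Hausdorff topology in which each $Z_\alpha$ is a subspace and every non-empty open set includes a fiber of some $r^{\beta+1}_\beta$. If all the $Z_\alpha$ are countably compact (sequentially compact), then so is $X$.
\end{lemma}

\begin{proof}
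For fixed $\beta$ the maps $r^\alpha_\beta$ extend one another. Let $r_\beta:X\to Z_\beta$ be their union. Since $r_\gamma=r_\gamma^\beta\circ r_\beta$ for $\gamma\leq\beta$, the sets $r_\beta^{-1}[U]$, with $U$ clopen in $Z_\beta$, form a clopen base for a topology. Each $r_\beta\upharpoonright Z_\alpha$ is continuous and $r_\alpha\upharpoonright Z_\alpha$ is the identity, so $Z_\alpha$ keeps its topology. If $z\in U$, then $r_\beta^{-1}[U]$ includes the fiber of $r_\beta^{\beta+1}$ over $z$. The remaining assertions hold because every countable subset of $X$ lies in some $Z_\alpha$.
\end{proof}

Call a space \emph{good} if it is locally compact, locally countable and of size at most $\cc$. Every point of a good space has a countable local base of countable compact open sets. So a good space is scattered of height at most $\omega_1$, and its Cantor--Bendixson levels cover it by at most $\omega_1$ discrete sets.

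The next lemma is an instance of van Douwen's technique for building countably compact spaces from $\bb=\cc$ \cite[Section 13]{vD}. We prove the version that we need.

\begin{lemma}\label{extend}
($\bb=\cc$) Let $W=\bigoplus_{n<\omega}W_n$, where each $W_n$ is good and countably compact. Let $f:W\to K$ be continuous, where $K$ is first-countable and sequentially compact. Then $W$ is an open subspace of a good countably compact space to which $f$ extends continuously.
\end{lemma}

\begin{proof}
Assume $W\cap\cc=\emptyset$, and let $(N_\nu:\nu<\cc)$ list every countably infinite subset of $W\cup\cc$ cofinally often. We build good spaces $Y_\nu\subset W\cup\nu$, $\nu\leq\cc$, each an open subspace of the later ones, and extend $f$ continuously as we go. Let $Y_0=W$ and take unions at limit stages. Let $Y_{\nu+1}=Y_\nu$ unless $N_\nu$ is a closed discrete subset of $Y_\nu$.

Suppose it is. Each $W_n$ is countably compact, so it has finite intersection with $N_\nu$ and it is closed in the first-countable space $Y_\nu$. Hence we can find a point $k\in K$, a decreasing local base $(O_n:n<\omega)$ at $k$, and distinct points $a_n\in N_\nu$ such that $a_n$ lies in the open set
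$$U_n=f^{-1}[O_n]\setminus(W_0\cup\dots\cup W_n).$$
Fix a decreasing local base $(V_n^j:j<\omega)$ at $a_n$ consisting of countable compact open subsets of $U_n$.

For $y\in Y_\nu\setminus W$ choose a compact open neighbourhood $C_y$. It contains only finitely many $a_n$, so there is $h_y\in\omega^\omega$ such that $C_y\cap V_n^{h_y(n)}=\emptyset$ for all but finitely many $n$. As $|Y_\nu\setminus W|<\bb$, there is $h$ with $h_y\leq^*h$ for all $y$. Let $V_n=V_n^{h(n)}$. Each $C_y$ and each $W_m$ meets only finitely many $V_n$, so $(V_n:n<\omega)$ is locally finite in $Y_\nu$.

Add the point $\nu$, with basic neighbourhoods $\{\nu\}\cup\bigcup_{n\geq m}V_n$, and set $f(\nu)=k$. These neighbourhoods are countable and compact, and the new space is Hausdorff by local finiteness. Moreover $f$ is continuous at $\nu$, and $\nu$ is an accumulation point of $N_\nu$.

Every countable subset of $Y_\cc$ lies in some $Y_\nu$ with $\nu<\cc$. So $Y_\cc$ is countably compact.
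\end{proof}

\begin{example}\label{exc}
($\bb=\cc$) A crowded zero-dimensional sequentially compact space $X$ such that $dis(X)=\omega_1$ and $\Delta(X)=|X|=\cc$.
\end{example}

\begin{proof}
We build a chain of retracts whose terms are good and countably compact, each one clopen in the later ones. Notice that such spaces are first-countable and sequentially compact. Let $Z_0$ be a point. Let $Z_{\alpha+1}$ be the topological sum of $Z_\alpha$ and a copy of $Z_\alpha$, and let $r^{\alpha+1}_\alpha$ send the copy of each point to that point.

Let $\alpha$ be a limit ordinal. Topologize $W=\bigcup_{\beta<\alpha}Z_\beta$ so that each $Z_\beta$ is an open subspace. Using a sequence cofinal in $\alpha$, we see that $W$ is a sum of countably many good countably compact spaces. Let $K$ be the inverse limit of $(Z_\beta:\beta<\alpha)$ under the retractions. It is closed in $\prod_{\beta<\alpha}Z_\beta$, so it is first-countable and sequentially compact. The retractions define a continuous map $f:W\to K$, whose $\beta$-th coordinate is $\bigcup_{\beta\leq\gamma<\alpha}r^\gamma_\beta$.

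Let $Z_\alpha$ be the space given by Lemma \ref{extend}, and let $r^\alpha_\beta$ be the $\beta$-th coordinate of the extension of $f$. These maps are retractions, and they commute with the earlier ones because the extension takes its values in $K$. Each $Z_\beta$ is open in $Z_\alpha$. It is also closed, being a countably compact subspace of a first-countable space.

Now let $X$ be given by Lemma \ref{chain}. It is sequentially compact and $|X|\leq\cc$. Every fiber of $r^{\beta+1}_\beta$ has two points, so $X$ is crowded. Hence $\Delta(X)\geq\cc$ and $dis(X)\geq\omega_1$. Each $Z_\alpha$ is the union of $\omega_1$ discrete sets, and therefore so is $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under CH, (2) follows from the Baire category theorem. Suppose CH fails. If $\bb<\cc$, use Example \ref{exb}. If $\bb=\cc$, use Example \ref{exc}.
\end{proof}

\begin{corollary}\label{cor}
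If $\bb=\omega_1$ or $\bb=\cc$, in particular if $\cc\leq\omega_2$, then some crowded zero-dimensional countably compact space is the union of $\omega_1$ discrete sets.
\end{corollary}

Chains of retracts also show that the inequality $dis(X)\geq\Delta(X)$ can fail by any amount for countably compact spaces, whatever the value of $\cc$. We need Fodor's set mapping theorem \cite{Fo}: if $\kappa$ is infinite and $F:Z\to[Z]^{<\kappa}$, then $Z$ is the union of $\kappa$ sets $D$ such that $y\notin F(x)$ for all distinct $x,y\in D$. In particular, $dis(Z)\leq\kappa$ if every point of the space $Z$ has a neighbourhood of size less than $\kappa$.

\begin{example}\label{exgap}
(ZFC) For every infinite cardinal $\lambda$, a zero-dimensional countably compact space $X$ such that $dis(X)\leq\cc^+$ and $\Delta(X)\geq\lambda$.
\end{example}

\begin{proof}
Fix $p\in\omega^*$. For a discrete space $Y$, let $pY$ be the smallest subset of its \v Cech--Stone compactification which includes $Y$ and is closed under $p$-limits of sequences. It is countably compact, and every map $Y\to Y'$ has a unique continuous extension $pY\to pY'$.

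For $A\subset Y$ the set $pA\cup p(Y\setminus A)$ is closed under $p$-limits, so $pA=pY\cap\overline A$ is clopen in $pY$. Moreover $pY$ is the union of the sets $pA$ with $A$ countable, and these have size at most $\cc$. By Fodor's theorem, $dis(pY)\leq\cc^+$.

Let $Y_\alpha$ be the discrete space of all functions from $\omega_1$ to $\lambda$ whose support is a finite subset of $\alpha$, and let $Z_\alpha=pY_\alpha$. For $\beta\leq\alpha$, let $r^\alpha_\beta$ extend the map $Y_\alpha\to Y_\beta$ which changes all coordinates from $\beta$ on to $0$. This is a chain of retracts. The space $Z_{\beta+1}$ includes $\lambda$ disjoint copies of $Z_\beta$, one for each value of coordinate $\beta$, and $r_\beta^{\beta+1}$ maps each of them onto $Z_\beta$. So all fibers of $r^{\beta+1}_\beta$ have size at least $\lambda$, and Lemma \ref{chain} gives the required space.
\end{proof}

\begin{question}
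Can $\cc^+$ be replaced by $\bb$ in Example \ref{exgap}?
\end{question}

\section{Lower bounds}

Examples \ref{exb} and \ref{exc} are very different. The first has no non-trivial convergent sequences. The second is sequentially compact and, like the spaces of \cite{JM1}, has only scattered countable subspaces. The next result shows that under Martin's Axiom every regular counterexample to Question \ref{q} must share these two features of the second.

\begin{theorem}\label{lower}
Let $X$ be a regular countably compact space.
\begin{enumerate}
\item If $dis(X)<\hh$, then $X$ is sequentially compact.
\item If $dis(X)<\pp$, then every countable subspace of $X$ is scattered.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal D$ be a cover of $X$ by $dis(X)$ discrete sets.

(1) Suppose $A\subset X$ is countably infinite and no infinite subset of $A$ converges. Write $B'$ for the set of accumulation points of $B$. For $D\in\mathcal D$ the family $\{B\in[A]^\omega:B'\cap D=\emptyset\}$ is open in $([A]^\omega,\subset^*)$.

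This family is also dense. Indeed, if $x\in B'\cap D$, choose a neighbourhood $U$ of $x$ with $\overline U\cap D=\{x\}$. The infinite set $B\cap U$ does not converge to $x$, so it has an infinite subset $C$ with $x\notin\overline C$. Then $C'\cap D=\emptyset$.

Fewer than $\hh$ open dense families have a common member. In our case that member has no accumulation point, which is a contradiction.

(2) Suppose $Q\subset X$ is countable and crowded, and let $Y=\overline Q$. The non-empty open subsets of $Y$ form a $\sigma$-centered poset. For each $D\in\mathcal D$, those whose closure misses $D$ are dense in it. Martin's Axiom holds for $\sigma$-centered posets and fewer than $\pp$ dense sets, by Bell's theorem (see \cite{Bl}). So there is a centered family $\{U_D:D\in\mathcal D\}$ of open subsets of $Y$ with $\overline{U_D}\cap D=\emptyset$. Finite intersections of the sets $U_D\cap Q$ are infinite, so these sets have an infinite pseudo-intersection. It has no accumulation point, which is again a contradiction.
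\end{proof}

\begin{corollary}
The least value of $dis(X)$, for $X$ an infinite countably compact subspace of $\omega^*$, lies between $\hh$ and $\bb$.
\end{corollary}

So Example \ref{exb} is optimal among subspaces of $\omega^*$ whenever $\hh=\bb$.

\begin{question}
Is that least value always $\hh$? Does the conclusion of Corollary \ref{cor} hold in ZFC?
\end{question}

We end with the spaces considered in \cite{S1}. That paper has a ZFC example of a regular Baire $\sigma$-space with $dis(X)<\Delta(X)$. It asks whether ZFC provides such an example which is first-countable (Question 3.3) or normal (Question 3.6), and whether a normal one follows at least from CH or from MA$+\neg$CH (Question 3.7). All three answers are negative. The use of Jones' Lemma below follows the treatment of hereditarily normal compacta in \cite{S2}.

\begin{theorem}\label{sigma}
A regular Baire $\sigma$-space $X$ satisfies $dis(X)\geq\Delta(X)$ in each of the following cases.
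\begin{enumerate}
\item $X$ is first-countable and $\nonM=\cc$.
\item $X$ is normal and $2^\kappa<2^{\kappa^+}$ for every $\kappa\geq\nonM$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X$ is crowded. It has a dense metrizable $G_\delta$ subspace $M$ (see \cite[Lemma 2.5]{S1}), which is crowded and Baire. Choose a non-empty open $U\subset X$ for which the weight $\lambda$ of $N=U\cap M$ is least possible. Every non-empty open subset of $N$ is metrizable of weight $\lambda$, so it includes $\lambda$ disjoint non-empty open sets.

Let $V\subset N$ be non-empty and open. Choose non-empty open sets $V_s$, $s\in\lambda^{<\omega}$, with $V_\emptyset=V$, such that the sets $V_{s^\frown i}$, $i<\lambda$, are disjoint subsets of $V_s$ of diameter at most $2^{-|s|}$ whose union is dense in $V_s$. This scheme identifies a dense $G_\delta$ subset of $V$ with a dense Baire, and hence non-meager, subspace $G$ of the countable power of the discrete space $\lambda$.

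That power has an open continuous map onto the Cantor set, so $|G|\geq\nonM$. For every countable $a\subset\lambda$, the sequences whose range includes $a$ form a comeager set. So $|G|\geq cf([\lambda]^\omega,\subset)$ as well. Since $V$ was arbitrary and Baire metric spaces satisfy $dis\geq\Delta$ \cite[Corollary 2.4]{S1}, we obtain
$$\kappa:=dis(X)\geq\Delta(N)\geq\nonM\cdot cf([\lambda]^\omega,\subset)\geq\lambda.$$

In case (1) this gives $\kappa\geq\cc\cdot cf([\lambda]^\omega,\subset)=\lambda^\omega$. But $U$ is first-countable and has density at most $\lambda$, so $\Delta(X)\leq|U|\leq\lambda^\omega\leq\kappa$.

In case (2), $X$ is the union of $\kappa$ closed discrete sets \cite[Lemma 2.6]{S1}. If $|U|>\kappa$, then the normal space $\overline U$ has density at most $\kappa$ and has a closed discrete subset of size $\kappa^+$. Jones' Lemma gives $2^{\kappa^+}\leq2^\kappa$, contrary to our assumption.
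\end{proof}

Both set-theoretic hypotheses of Theorem \ref{sigma} hold under GCH. They also hold in the usual model of MA$+\cc=\omega_2$ obtained by forcing over a model of GCH.

\end{document}
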